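\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{The Short-Distance Constant of Homogeneous Tau-Functions\\ with Positive and Negative Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Clifford algebra tau functions that give homogeneous solutions of the $n\times n$ generalized AKNS and Cecotti--Vafa equations. They are labelled by Stokes matrices and normalized at large distance. For every $n$ and an open dense set of Stokes matrices we find their short-distance asymptotics, including the constant factor. The constant is a product of Barnes functions, determined by the upper left corners of the Stokes matrices, and the limit splits into two isomonodromic tau functions. The result covers all Cecotti--Vafa solutions whose real Stokes matrix has a positive definite symmetric part. For $n=2$ it is Tracy's formula. As an application we obtain a closed formula for the $A_n$ Landau--Ginzburg model with a generic superpotential.
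\end{abstract}

\section{Introduction}

Differential equations fix a tau function only up to a constant factor. Once this factor is chosen in one asymptotic regime, finding it in another is known as the constant problem. In this paper we solve the constant problem for the Cecotti--Vafa ($tt^*$) equations of arbitrary rank $n$, with all positive and negative times free.

Aratyn and van de Leur \cite{AL} expressed solutions of these equations, and of the generalized AKNS system that contains them, by fermionic expectation values. Their explicit solutions are not homogeneous, and they left the homogeneous case for later work. The homogeneous solutions that become trivial at large distance go back to Dubrovin \cite{D1} and Cecotti and Vafa \cite{CV1,CV2}. They are labelled by a unipotent triangular matrix $S_+$. When $S_+$ is real and $S_++S_+^T>0$, they have no singularities \cite{HS}.

Let $\tau(t,\bar t)$ be the tau function of such a solution, normalized to tend to $1$ at large distance. Let $S_+^{(k)}$ be the upper left $k\times k$ corner of $S_+$, and write the eigenvalues of $(S_+^{(k)})^{-T}S_+^{(k)}$ as $\exp(2\pi\ii q_j^{(k)})$ with $|q^{(k)}_j|<\frac12$. We prove that
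\begin{gather*}
\lim_{r\downarrow0}\,r^{-\sum_j(q_j^{(n)})^2}\,\tau(rt,r\bar t)=\Upsilon\,|\tau_I(t)|^2 .
\end{gather*}
Here $\tau_I$ is the isomonodromic tau function with the same Stokes matrix, normalized to have leading coefficient $1$ for $t_2-t_1\ll t_3-t_2\ll\cdots$. In terms of $\cG(a)=G(1+a)G(1-a)$, where $G$ is the Barnes function, the constant is
\begin{gather}\label{Ups}
\Upsilon=\prod_{k=1}^{n-1}\Upsilon_k,\qquad
\Upsilon_k=\frac{\prod_{i=1}^{k+1}\prod_{j=1}^{k}\cG\big(q_i^{(k+1)}-q_j^{(k)}\big)}
{\prod_{i<j}\cG\big(q_i^{(k+1)}-q_j^{(k+1)}\big)\,\prod_{i<j}\cG\big(q_i^{(k)}-q_j^{(k)}\big)} .
\end{gather}
The main result, Theorem~\ref{main}, is more general. It allows two independent complex Stokes matrices and independent positive and negative times.

For $n=2$ the constant is due to Tracy \cite{T}, see also \cite{BT}, and see \cite{ILP} for other Painlev\'e equations. In higher rank the closest result is that of Tracy and Widom \cite{TW} for the radial periodic Toda equations, see also \cite{O}. There a cyclic symmetry puts the $t_j$ at the vertices of a regular polygon and leaves $n-1$ Stokes parameters, whereas we have $n(n-1)$. Multi-point tau functions with abelian monodromy are studied in \cite{P,BMW}. For the full $n\times n$ system, Wang and Xu \cite{WX} found the short-distance behaviour of almost all \emph{solutions} in an iterated limit and expressed the monodromy through it, building on \cite{TX}. Our genericity condition is modelled on theirs. The behaviour of a solution controls the logarithmic derivatives of $\tau$, but it does not by itself give $\Upsilon$. Products similar to $\Upsilon_k$ occur as structure constants of semi-degenerate $W$-algebra blocks \cite{GIL}. To our knowledge \eqref{Ups} is new for every $n\ge3$.

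In Section 2 we write the tau functions as matrix elements and as Fredholm determinants. Section 3 constructs the wave functions and checks the flow equations. These two sections put known solutions in a convenient form. Section 4 states the main theorem. For small Stokes data we prove the factorization in Section 5 and compute the constant in Section 6. Section 7 removes the smallness assumption by means of a bound proved in the appendix. Section 8 treats the $A_n$ model.

\section{Tau functions as matrix elements and determinants}

The positive times $t$ and the negative times $u$ both range over
\begin{gather*}
\cT=\{t\in\mathbb C^n:\ \re t_1<\dots<\re t_n\}.
\end{gather*}
Put $T=\diag(t)$, $U=\diag(u)$, $\Theta(z)=zT+z^{-1}U$, $\partial_j=\partial/\partial t_j$ and $\partial_{-j}=\partial/\partial u_j$. Let $S=(S_+,S_-)$ be a pair of complex unipotent matrices, upper and lower triangular respectively. We write $S_{ij}$ for the entry of $S_+$ if $i<j$ and of $S_-$ if $i>j$, and call $S$ \emph{small} when $\|S\|=\max_{i\ne j}|S_{ij}|$ is small.

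Choose angles $\frac\pi4>\theta_2>\dots>\theta_n>-\frac\pi4$ such that all the numbers $e^{\ii\theta_k}(t_j-t_i)$ and $e^{-\ii\theta_k}(u_j-u_i)$ with $i<j$ have positive real part. Let $\Sigma$ be the union of the rays $\ell_k^\pm=\pm e^{\ii\theta_k}\mathbb R_+$, oriented away from $0$. On each ray define a constant matrix $N^0=f^0(g^0)^T$ by
\begin{gather*}
f^0=\sum_{i<k}S_{ik}e_i,\quad g^0=e_k\quad\text{on }\ell_k^+,\qquad
f^0=e_k,\quad g^0=-\sum_{j<k}S_{kj}e_j\quad\text{on }\ell_k^- .
\end{gather*}
Number the rays $a=1,\dots,2n-2$ by increasing argument $\vartheta_a\in(-\frac\pi2,\frac{3\pi}2)$. Multiplying out gives
\begin{gather}\label{prod}
(I+N^0_1)\cdots(I+N^0_{n-1})=S_+,\qquad (I+N^0_n)\cdots(I+N^0_{2n-2})=S_-^{-1}.
\end{gather}
Let $N(z)=e^{\Theta(z)}N^0e^{-\Theta(z)}$. In the variable $s=\log|z|$, each nonzero entry of $N$ on a ray has the form
\begin{gather}\label{entry}
\pm S_{ij}\exp(-\alpha e^s-\beta e^{-s}),\qquad \re\alpha>0,\quad\re\beta>0,
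\end{gather}
with $\alpha$ linear in $t$ and $\beta$ linear in $u$.

Let $\cC$ be the operator on $L^2(\Sigma;\mathbb C^n)$ whose kernel is $\frac{dw}{2\pi\ii(z-w)}$ for $z,w$ on different rays and $0$ for $z,w$ on the same ray. The unitary map $\varphi\mapsto z^{1/2}\varphi$ turns it into a matrix of convolutions in $s$,
\begin{gather}\label{cab}
c_{ab}(s)=\frac1{4\pi\ii\sinh\frac12\big(s+\ii\vartheta_a-\ii\vartheta_b\big)}=O(e^{-|s|/2})\quad(a\ne b),\qquad c_{aa}=0 .
\end{gather}
The kernel $N_a(s)c_{ab}(s-s')$ is a Schwartz function, so $N\cC$ is of trace class. Define
\begin{gather*}
\tau(t,u;S)=\det(1-N\cC).
\end{gather*}
The kernel depends on $s$ and $\vartheta_a$ only through $s+\ii\vartheta_a$. Thus $\tau$ is holomorphic in $\vartheta_a$ and invariant under imaginary shifts of $\vartheta_a$, so it does not depend on the angles. It is holomorphic on $\cT\times\cT$ and entire in $S$. The substitutions $s\mapsto s+\log\lambda$ and $s\mapsto-s$ give
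\begin{gather}\label{sym}
\tau(\lambda t,\lambda^{-1}u;S)=\tau(t,u;S)\quad(\lambda>0),\qquad
\overline{\tau(t,u;S)}=\tau(\bar u,\bar t;\bar S).
\end{gather}
Moreover $\tau(rt,ru)\to1$ as $r\to\infty$, because $\Tr N\cC=0$ and the Hilbert--Schmidt norm tends to $0$.

Locally in $(t,u)$ we can write $N=fg^T$, where $f=\rho e^{\Theta}f^0$ and $g=\rho^{-1}e^{-\Theta}g^0$ both decay exponentially at $0$ and $\infty$. On $\ell_k^\pm$ take for $\rho(z)$ the value of $\exp(-\frac12\Theta_{k-1,k-1}-\frac12\Theta_{kk})$ at a fixed nearby point $(t,u)$. Then
\begin{gather}\label{K}
\tau=\det(1-\cK),\qquad \cK(z,w)=\frac{g(z)^Tf(w)}{2\pi\ii(z-w)} .
\end{gather}
The numerator vanishes when $z$ and $w$ lie on the same ray.

This determinant is a matrix element of the kind considered in \cite{AL}. Let $\psi^{\pm(j)}(z)$ be the fermionic fields and $\alpha_k^{(j)}$ the oscillators used there. They satisfy
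\begin{gather*}
\langle0|\psi^{+(i)}(z)\psi^{-(j)}(w)|0\rangle=\frac{\delta_{ij}}{z-w},\qquad
[\alpha_k^{(i)},\psi^{\pm(j)}(z)]=\pm\delta_{ij}z^k\psi^{\pm(j)}(z),\qquad
[\alpha_1^{(i)},\alpha_{-1}^{(j)}]=\delta_{ij}.
\end{gather*}
Consider the formal dilation invariant element
\begin{gather*}
A=\exp\Big(\frac1{2\pi\ii}\int_\Sigma\sum_{i,j}N^0_{ij}\,\psi^{+(i)}(z)\psi^{-(j)}(z)\,dz\Big).
\end{gather*}
We define its matrix element by expanding the exponential and evaluating each correlator before integrating. Commuting the oscillators through the fields replaces $N^0$ by $N$. By Wick's theorem the $m$-th term is then the $m$-th term of the Fredholm series of \eqref{K}. Hence
\begin{gather*}
\tau_0^0:=\langle0|\,e^{\sum_jt_j\alpha_1^{(j)}}A\,e^{-\sum_ju_j\alpha_{-1}^{(j)}}|0\rangle=e^{-\sum_jt_ju_j}\,\tau(t,u;S).
\end{gather*}

\section{Wave functions and the Cecotti--Vafa equations}

We follow the method of integrable kernels \cite{IIKS,HI}. Assume $\tau\ne0$ and solve
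\begin{gather}\label{F}
F(w)-\int_\Sigma F(z)\cK(z,w)\,dz=f(w),\qquad F^\vee(z)-\int_\Sigma\cK(z,w)F^\vee(w)\,dw=g(z).
\end{gather}
Both solutions decay rapidly at $0$ and $\infty$. Put
\begin{gather}\label{Y}
Y(z)=I+\int_\Sigma\frac{F(w)g(w)^T}{2\pi\ii(w-z)}\,dw,\qquad
Y^\vee(z)=I+\int_\Sigma\frac{f(w)F^\vee(w)^T}{2\pi\ii(z-w)}\,dw .
\end{gather}
Equations \eqref{F} say that the boundary values satisfy $Y_\pm f=F$ and $g^TY^\vee_\pm=(F^\vee)^T$. Therefore $Y_+=Y_-(I+N)$ and $Y^\vee_+=(I+N)^{-1}Y^\vee_-$. By Liouville's theorem $\det Y=1$, $Y^\vee=Y^{-1}$, and $Y$ is the only bounded solution of its jump problem with $Y(\infty)=I$. Write
\begin{gather*}
Y=I+Y_1z^{-1}+\cdots\quad(z\to\infty),\qquad Y=M(I+\tilde Y_1z+\cdots)\quad(z\to0),
\end{gather*}
and set $P=Y_1+U$ and $\tilde P=\tilde Y_1+T$. In \cite{AL} the matrices $P$, $\tilde P$, $M$ are called $P_1$, $\bar P_1$, $M_0$.

\begin{proposition}\label{wave}
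Where $\tau\neq0$, the generalized AKNS equations hold:
\begin{gather*}
\partial_jM=[P,E_{jj}]M,\qquad \partial_{-j}P=ME_{jj}M^{-1},\qquad \partial_jP_{ik}=P_{ij}P_{jk},\\
\partial_{-j}M=M[E_{jj},\tilde P],\qquad \partial_j\tilde P=M^{-1}E_{jj}M,\qquad \partial_{-j}\tilde P_{ik}=\tilde P_{ij}\tilde P_{jk},
\end{gather*}
with $i,k\ne j$. Under $(t,u)\mapsto(\lambda t,\lambda^{-1}u)$ the matrices $P,M,\tilde P$ have degrees $-1,0,1$. Furthermore
\begin{gather}\label{dtau}
\partial_j\log\tau=-(Y_1)_{jj},\qquad \partial_{-j}\log\tau=-(\tilde Y_1)_{jj}.
\end{gather}
If $S_-=S_+^T$, then $P^T=P$, $\tilde P^T=\tilde P$ and $M^T=M^{-1}$, which is the Cecotti--Vafa reduction.
\end{proposition}

\begin{proof}
The wave function $\Psi=Ye^\Theta$ has constant jumps, so Liouville's theorem gives
\begin{gather}\label{Lax}
\partial_j\Psi=(zE_{jj}+[Y_1,E_{jj}])\Psi,\qquad \partial_{-j}\Psi=z^{-1}ME_{jj}M^{-1}\Psi .
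\end{gather}
Expanding at $0$ and $\infty$ gives the six equations. Uniqueness gives $Y(z;\lambda t,\lambda^{-1}u)=Y(\lambda z;t,u)$, and hence the degrees. If $S_-=S_+^T$, then $N(-z)=-N(z)^T$, so uniqueness also gives $Y(-z)^T=Y(z)^{-1}$.

The derivatives of $\cK$ have rank one:
\begin{gather*}
\partial_j\cK=-\frac{g_j(z)f_j(w)}{2\pi\ii},\qquad \partial_{-j}\cK=\frac{g_j(z)f_j(w)}{2\pi\ii\,zw}.
\end{gather*}
Thus $\partial_j\log\tau=\frac1{2\pi\ii}\int F_jg_j\,dz=-(Y_1)_{jj}$. Partial fractions show that $M^{-1}F(w)/w$ solves the first equation in \eqref{F} with right-hand side $f(w)/w$. Thus $\partial_{-j}\log\tau=-\frac1{2\pi\ii}\int(M^{-1}F)_jg_jz^{-2}dz=-(\tilde Y_1)_{jj}$.
\end{proof}

\section{Exponents and the main theorem}

Let $S^{(k)}$ be the pair of upper left $k\times k$ corners of $S$. We call $S$ \emph{regular at level $k$} if
\begin{gather}\label{reg}
\chi_k(x):=\det\big(S_+^{(k)}+xS_-^{(k)}\big)=\prod_{j=1}^k\big(x+e^{2\pi\ii q_j^{(k)}}\big),\qquad
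\sum_jq_j^{(k)}=0,\qquad \big|\re\big(q_i^{(k)}-q_j^{(k)}\big)\big|<1,
\end{gather}
for some numbers $q_j^{(k)}$. These exponents are unique up to order, because adding a nonzero integer vector with sum $0$ violates the last condition. Let $\cD'$ be the set of pairs regular at level $n$, and $\cD$ the set of pairs regular at all levels. Locally the exponents of a level come from the roots of $\chi_k$ by one holomorphic branch of the logarithm. Hence both sets are open, $\Delta_k=\frac12\sum_j(q_j^{(k)})^2$ is holomorphic where it is defined, and \eqref{Ups} is holomorphic on $\cD$. By Lemma~\ref{conn} below, $\cD$ is dense.

For real $t,u\in\cT$ put $\delta_k=t_{k+1}-t_k$, $\eps_k=u_{k+1}-u_k$ and
\begin{gather*}
\omega(t)=\prod_{k=1}^{n-1}\delta_k^{\Delta_{k+1}-\Delta_k},\qquad
\varrho=\max\Big\{\frac{\delta_1}{\delta_2},\dots,\frac{\delta_{n-2}}{\delta_{n-1}},\ \delta_{n-1}\eps_{n-1},\ \frac{\eps_{n-2}}{\eps_{n-1}},\dots,\frac{\eps_1}{\eps_2}\Big\}.
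\end{gather*}

We recall the following from \cite{JMU}. If $t\in\cT$ and $V$ has zero diagonal, the system
\begin{gather}\label{ODE}
\partial_z\Psi=(T+z^{-1}V)\Psi
\end{gather}
has unique solutions $\Psi^\uparrow$, $\Psi^\downarrow$ in the closed upper and lower half-planes with $\Psi e^{-zT}\to I$ at $\infty$. Its Stokes matrices are defined by $\Psi^\uparrow=\Psi^\downarrow S_\pm$ on $\mathbb R_\pm$, and they are entire in $V$. The isomonodromic tau function of a family $V(t)$ with constant Stokes matrices is defined, up to a factor, by
\begin{gather}\label{JMU}
\partial_j\log\tau_I=\sum_{i\ne j}\frac{V_{ij}V_{ji}}{t_j-t_i}.
\end{gather}

\begin{theorem}\label{main}
{\rm(a)} There is a holomorphic function $L$ on $\cT\times\cT\times\cD'$ such that
\begin{gather*}
\tau(t,ru;S)=r^{\Delta_n}\big(L(t,u;S)+O(r^\eta)\big),\qquad r\downarrow0 .
\end{gather*}
For each $S$ it is a function of $t$ times a function of $u$. Where $L\ne0$ there is a unique system \eqref{ODE} with Stokes matrices $S$ for which $V$ has eigenvalues $-q_j^{(n)}$, and $L$ satisfies \eqref{JMU}.

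{\rm(b)} Let $S\in\cD$, and let $\Upsilon$ be given by \eqref{Ups}. For real $t,u\in\cT$ with $\varrho\le1/e$,
\begin{gather*}
\tau(t,u;S)=\omega(t)\,\omega(u)\big(\Upsilon(S)+O(\varrho^\eta)\big).
\end{gather*}

{\rm(c)} Let $S\in\cD$ and $\Upsilon(S)\ne0$. Then the isomonodromic tau function of the family in {\rm(a)} can be normalized so that $\tau_I(t;S)/\omega(t)\to1$ for real $t$ as all $\delta_k/\delta_{k+1}\to0$. With this normalization,
\begin{gather*}
L(t,u;S)=\Upsilon(S)\,\tau_I(t;S)\,\overline{\tau_I(\bar u;\bar S)}\qquad\text{for all }t,u\in\cT .
\end{gather*}
The exponent $\eta>0$ and the implied constants are locally uniform in $(t,u,S)$ in {\rm(a)}, and in $S$ in {\rm(b)}.
\end{theorem}

In (b) the $2n-3$ quantities that make up $\varrho$ may tend to zero at arbitrary relative rates. For $n=2$ we have $q^{(2)}=(q,-q)$ with $4\sin^2\pi q=S_{12}S_{21}$, and $\Upsilon=\cG(q)^2/\cG(2q)$ is Tracy's constant.

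\begin{corollary}\label{CVcor}
Let $S_+$ be real, $S_-=S_+^T$ and $S_++S_+^T>0$. Then $S\in\cD$, $\Upsilon>0$, and for all $t\in\cT$
\begin{gather*}
\lim_{r\downarrow0}r^{-2\Delta_n}\tau(rt,r\bar t)=\Upsilon\,|\tau_I(t)|^2 .
\end{gather*}
\end{corollary}

\begin{proof}
The real matrix $(S_-^{(k)})^{-1}S_+^{(k)}$ preserves the positive form $S_+^{(k)}+S_-^{(k)}$, and $\chi_k(1)\ne0$. Its eigenvalues are therefore $e^{2\pi\ii q}$, with $q\in(-\frac12,\frac12)$ placed symmetrically about $0$. Now use Theorem~\ref{main} and \eqref{sym}.
\end{proof}

We do not compute the constant outside $\cD$. In particular, degenerate semidefinite forms $S_++S_+^T$, which include the Ising correlation functions, are not covered.

The proof of the theorem begins with two facts about the exponents.

\begin{lemma}\label{conn}
The sets $\cD$ and $\cD'$ are dense and connected.
\end{lemma}

\begin{proof}
Among monic polynomials of degree $k$ with constant term $1$, those of the form \eqref{reg} are the image of a convex set, so they form a connected open set. This set is dense. Indeed, choose logarithms with $\sum q_j=0$ that minimize $\sum(\re q_j)^2$. Then $|\re(q_i-q_j)|\le1$, with equality only if two roots have the same argument.

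We use induction on the size. Suppose that the $k\times k$ pairs which are regular at all levels, and for which $\chi_k$ has simple roots, form a dense connected open set. Fix such a pair, and border $S_+^{(k)}$ by a column $b$ and $S_-^{(k)}$ by a row $c$. Diagonalize $(S_-^{(k)})^{-1}S_+^{(k)}$ and call its eigenvalues $\lambda_j$. After invertible linear changes of $b$ and $c$, the Schur complement formula reads
\begin{gather*}
\chi_{k+1}(x)=(1+x)\chi_k(x)-\sum_{j=1}^kb_jc_j\,\frac{x\chi_k(x)}{x+\lambda_j}.
\end{gather*}
So the products $b_jc_j$ are affine coordinates on the space of polynomials $\chi_{k+1}$. The map $(b,c)\mapsto(b_jc_j)$ is open and onto, with connected fibres, and preimages of connected open sets under such maps are connected. Hence the borders giving regularity at level $k+1$ form a dense connected set. The same principle, applied to the projection onto $S^{(k)}$, produces a dense connected open set of regular pairs of size $k+1$. Every larger set is then connected too. Removing the zeros of the discriminant of $\chi_{k+1}$ completes the induction.
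\end{proof}

We use the Fourier transform $\hat c(\xi)=\int c(s)e^{-\ii\xi s}ds$. Let $N^{0,k}$ equal $N^0$ on the rays $\ell_j^\pm$ with $j\le k$, and $0$ on the other rays.

\begin{lemma}\label{symbol}
If $S$ is regular at level $k$ and $|\operatorname{Im}\xi|<\frac12$, then
\begin{gather*}
D_k(\xi):=\det\big(\delta_{ab}-N_a^{0,k}\hat c_{ab}(\xi)\big)=\prod_{j=1}^k\frac{\cosh\pi(\xi+\ii q_j^{(k)})}{\cosh\pi\xi}.
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to take $k=n$. Put $x=e^{-2\pi\xi}$ and $p=1/(1+x)$. A residue calculation gives $\hat c_{ab}=e^{-\xi(\vartheta_a-\vartheta_b)}(1_{a<b}-p)$ for $a\ne b$, and the exponential factor is removed by conjugation. Let $\mathbf f$ and $\mathbf g$ be the matrices with columns $f_a^0$ and $g_a^0$. The matrix $\mathbf g^T\mathbf f$ has zero diagonal. If $B$ is its strictly upper triangular part, then
\begin{gather*}
D_n=\det(1-B+p\,\mathbf g^T\mathbf f)=\det\big(I+p\,\mathbf f(1-B)^{-1}\mathbf g^T\big).
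\end{gather*}
Expanding $(1-B)^{-1}$ shows that $I+\mathbf f(1-B)^{-1}\mathbf g^T$ is the ordered product of all $I+N_a^0$. By \eqref{prod} this is $S_+S_-^{-1}$. Thus $D_n=\chi_n(x)/(1+x)^n$, and \eqref{reg} gives the claim.
\end{proof}

Finally, suppose that $|\re a_j|,|\re b_j|<\frac12$ and $\sum a_j=\sum b_j$. Then
\begin{gather}\label{FT}
-\sum_j\log\frac{\cosh\pi(\xi+\ii a_j)}{\cosh\pi(\xi+\ii b_j)}=\hat h(\xi),\qquad
h(x)=\frac{\sum_j(e^{a_jx}-e^{b_jx})}{2x\sinh(x/2)} .
\end{gather}
Indeed, both sides vanish at infinity. Their second derivatives agree because $x/(2\sinh\frac x2)$ has transform $\pi^2/\cosh^2\pi\xi$. Evaluating $h(0)$, we find for real $\sigma$ with all $|\re q_j^{(k)}+\sigma|<\frac12$ that
\begin{gather}\label{mean}
\frac1{2\pi}\int_{\mathbb R}\log D_k(\xi+\ii\sigma)\,d\xi=-\Delta_k .
\end{gather}

\section{Factorization for small Stokes data}

Let $(t,u)$ range over a compact subset of $\cT\times\cT$ and fix the angles. For small $S$,
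\begin{gather}\label{series}
\log\tau=-\sum_{m\ge1}\frac1m\sum_{a_1,\dots,a_m}\Tr\big(N_{a_1}c_{a_1a_2}\cdots N_{a_m}c_{a_ma_1}\big).
\end{gather}
In each term we integrate out the common translation of the variables, a device familiar from form factor expansions \cite{BK}. Below, $\gamma$ is Euler's constant and $C$ denotes constants independent of $m$.

\begin{lemma}\label{bessel}
Let $|c_l(s)|\le e^{-|s|/4}$, let $\alpha_l,\beta_l$ lie in a fixed compact subset of the right half-plane, and let $0<r\le1$. With $s_{m+1}=s_1$, put $\Lambda_+=\sum_l\alpha_le^{s_l}$ and $\Lambda_-=\sum_l\beta_le^{-s_l}$. Let $d\nu=\prod_lc_l(s_l-s_{l+1})\,ds_2\cdots ds_m$ on the hyperplane $s_1=0$. Then
\begin{gather*}
-\int_{\mathbb R^m}\prod_{l=1}^mc_l(s_l-s_{l+1})e^{-\alpha_le^{s_l}-r\beta_le^{-s_l}}ds_l
=\int(\log r+\log\Lambda_++\log\Lambda_-+2\gamma)\,d\nu+O(C^mr^{1/4}),
\end{gather*}
and $\int(1+|\log\Lambda_\pm|)\,|d\nu|\le C^m$.
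\end{lemma}

\begin{proof}
The integral over the common translation is the Bessel function $2K_0(2\sqrt y)$ with $y=r\Lambda_+\Lambda_-$. Uniformly for $|\arg y|<\pi$ it equals $-\log y-2\gamma+O(|y|^{1/4})$. Since the variables form a cycle,
\begin{gather}\label{range}
\max_ls_l-\min_ls_l\le\tfrac12\sum_l|s_l-s_{l+1}| .
\end{gather}
Hence $|\Lambda_+\Lambda_-|^{1/4}\le Cm^{1/2}\exp(\frac18\sum|s_l-s_{l+1}|)$, which has integral $O(C^m)$ against $|d\nu|$. The last claim follows in the same way, since $|\Lambda_\pm|$ is bounded below when $s_1=0$.
\end{proof}

By \eqref{entry} and \eqref{cab}, the lemma applies to every term of \eqref{series} at the point $(t,ru)$. The resulting series converge for small $S$. The coefficient of $\log r$ is $-\frac1{2\pi}\int\log D_n\,d\xi=\Delta_n$. Moreover $\Lambda_+$ depends only on $t$ and $\Lambda_-$ only on $u$. So there are holomorphic functions $\phi_\pm$ with
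\begin{gather}\label{smallfact}
r^{-\Delta_n}\tau(t,ru)=L(t,u)+O(r^{1/4}),\qquad L=e^{\phi_+(t)+\phi_-(u)} .
\end{gather}

Next we identify $\phi_+$. By \eqref{F}, the matrix $\mathbf F=Fg^T$ satisfies
\begin{gather}\label{bfF}
\mathbf F(w)=N(w)+\Big(\int\frac{\mathbf F(z)\,dz}{2\pi\ii(z-w)}\Big)N(w),
\end{gather}
where the integral omits the ray containing $w$. For small $S$ the operator on the right has norm at most $\frac12$ on $L^2(\Sigma)$, at all points $(t,ru)$ with $0\le r\le1$. As $r\to0$, the function $N$ converges boundedly and in $L^1\cap L^2$, so the operator converges strongly. Hence $\mathbf F$ converges in $L^2$, and then in $L^1$ by \eqref{bfF}. It follows that $Y$ and $Y_1$ converge, locally uniformly in $t$.

By \eqref{bfF} the limit of $\mathbf F$ is smooth away from $0$ and decays exponentially, with its derivatives, at $\infty$. The limit $\Psi=Ye^{zT}$ therefore has jumps $I+N^0$, and $Y\to I$ at $\infty$. It satisfies the first equation in \eqref{Lax} and $\Psi(z;\lambda t)=\Psi(\lambda z;t)$. Consequently
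\begin{gather*}
z\partial_z\Psi=\sum_jt_j\partial_j\Psi=(zT+V)\Psi,\qquad V=[Y_1,T].
\end{gather*}
Continue $\Psi$ from the sectors containing $\pm\ii$ to the real axis. Crossing a ray multiplies $Y$ by a matrix that tends to $I$ at $\infty$, so we obtain $\Psi^\uparrow$ and $\Psi^\downarrow$. By \eqref{prod} the Stokes matrices are $S$. The monodromy is $S_-S_+^{-1}$ and $V$ is small, so the eigenvalues of $V$ are $-q_j^{(n)}$. The coefficient of $z^{-2}$ in \eqref{ODE} gives $-(Y_1)_{jj}=\sum_{i\ne j}V_{ij}V_{ji}/(t_j-t_i)$. Together with \eqref{dtau}, this shows that $L$ satisfies \eqref{JMU}.

\section{Computation of the constant}

In this section $S$ is small, $t$ and $u$ are real, and $\varrho\le1/e$. Let $\tau_k$ be the tau function of $S^{(k)}$, evaluated at the first $k$ components of $t$ and $u$. Thus $\tau_1=1$ and $\tau_n=\tau$. We show that
\begin{gather}\label{step}
\log\frac{\tau_{k+1}}{\tau_k}=(\Delta_{k+1}-\Delta_k)\log(\delta_k\eps_k)+\log\Upsilon_k+O(\varrho^{1/4}).
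\end{gather}
Summing over $k$ then gives Theorem~\ref{main}(b) for small $S$.

\medskip\noindent\emph{Reduction to a scalar operator.}
Use the contour of $\tau_{k+1}$ with $\theta_{k+1}=0$. Call $\ell_{k+1}^\pm$ the outer rays and the others inner. In \eqref{series} the words $a_1\dots a_m$ without outer rays add up to $\log\tau_k$. In the remaining words, replace $N_a$ by $N_a^0$ on inner rays and by $\mathsf e(s)N_a^0$ on outer rays, where
\begin{gather*}
\mathsf e(s)=\exp(-\delta_ke^s-\eps_ke^{-s}).
\end{gather*}
This removes from each entry a factor of modulus at most $1$. Since $t_k-t_1\le2\delta_{k-1}$ and $u_k-u_1\le2\eps_{k-1}$, the factor is $1+O(b(s))$, where $b(s)=(\delta_{k-1}e^s)^{1/4}+(\eps_{k-1}e^{-s})^{1/4}$ and $\delta_0=\eps_0=0$. If $s_*$ is a variable on an outer ray, then $b(s_l)\le b(s_*)\exp(\frac18\sum|s_j-s_{j+1}|)$ by \eqref{range}. So the words of length $m$ change by at most $(C\|S\|)^m\int\mathsf e(s)b(s)\,ds$, and this integral is $O(\varrho^{1/4})$.

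After the replacement, consecutive rays $a,a'$ contribute the scalar kernel $(g_a^0)^Tf_{a'}^0\,c_{aa'}$. The basis vector $e_{k+1}$ occurs only as $g^0$ on $\ell_{k+1}^+$ and as $f^0$ on $\ell_{k+1}^-$. Hence the outer rays appear in consecutive pairs $\ell_{k+1}^+,\ell_{k+1}^-$, joined by the kernel
\begin{gather*}
c(s)=\frac1{4\pi\cosh(s/2)} .
\end{gather*}
Let $\mu$ be the sum of the convolution kernels that lead from $\ell_{k+1}^-$ to the next $\ell_{k+1}^+$, taken over all strings of inner rays, including the empty one. For small $S$ it converges and $|\mu(s)|\le C\|S\|e^{-|s|/4}$. Grouping the cyclic words by their number of outer pairs, we get
\begin{gather}\label{scalar}
\log\frac{\tau_{k+1}}{\tau_k}=-\sum_{m\ge1}\frac1m\Tr(\mathsf e\,c\,\mathsf e\,\mu)^m+O(\varrho^{1/4}).
\end{gather}
Put $v=c*\mu$. The same grouping in the series for $\log D_{k+1}$ gives $1-\hat v=D_{k+1}/D_k$. By Lemma~\ref{symbol} and \eqref{FT},
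\begin{gather}\label{h}
h(x):=\sum_{m\ge1}\frac{v^{*m}(x)}m=\frac{d(x)-1}{2x\sinh(x/2)},\qquad
d(x)=\sum_{i=1}^{k+1}e^{q_i^{(k+1)}x}-\sum_{j=1}^ke^{q_j^{(k)}x}.
\end{gather}
In particular $h(0)=\Delta_{k+1}-\Delta_k$.

Translate $s$ and apply Lemma~\ref{bessel} with $\alpha_l=\beta_l=1$ and $r=\delta_k\eps_k\le\varrho$. Then \eqref{scalar} becomes
\begin{gather}\label{Jm}
\log\frac{\tau_{k+1}}{\tau_k}=h(0)\log(\delta_k\eps_k)+\sum_{m\ge1}\frac{J_m^++J_m^-}m+O(\varrho^{1/4}),\qquad
J_m^\pm=\int(\log\Lambda_\pm+\gamma)\,d\nu .
\end{gather}
Here $\nu$ has density $\prod_{l=1}^mc(s_l-s_l')\mu(s_l'-s_{l+1})$, and $\Lambda_\pm=\sum_l(e^{\pm s_l}+e^{\pm s_l'})$.

\medskip\noindent\emph{Evaluation of $J_m^\pm$.}
We factor $c$ through the Laplace transform, as in \cite{TW}. Put
\begin{gather*}
\varphi(s)=(2\pi)^{-1/2}\exp(s/2-e^s),\qquad p_\lambda(y)=\lambda e^{-y}\exp(-\lambda e^{-y}).
\end{gather*}
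Then
\begin{gather*}
\varphi(s-y)\varphi(s'-y)=c(s-s')\,p_\lambda(y)\qquad\text{for }\lambda=e^s+e^{s'} .
\end{gather*}
The function $p_\lambda$ is a probability density with distribution function $\exp(-\lambda e^{-y})$ and mean $\log\lambda+\gamma$. So the maximum of independent variables with densities $p_{\lambda_l}$ has density $p_{\lambda_1+\dots+\lambda_m}$. It follows that
\begin{gather*}
J_m^+=\int\Big(\max_ly_l-s_1\Big)\prod_{l=1}^m\varphi(s_l-y_l)\,\varphi(s_l'-y_l)\,\mu(s_l'-s_{l+1}),
\end{gather*}
an absolutely convergent integral over all $s_l,s_l',y_l$ modulo a common translation.

Split the first factor as $(\max y_l-y_1)+(y_1-s_1)$. In the first part, integration over the $s_l$ and $s_l'$ leaves the weight $\prod_lv(y_l-y_{l+1})$, which is symmetric in the increments $x_l=y_{l+1}-y_l$. Kac's identity \cite{Kac} states that
\begin{gather*}
\max(0,x_1,x_1+x_2,\dots,x_1+\dots+x_m)\qquad\text{and}\qquad\sum_{l=1}^m\frac{\max(0,x_1+\dots+x_l)}l
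\end{gather*}
have the same average over all permutations of the $x_l$. In the second part we use $\hat\varphi(\xi)=(2\pi)^{-1/2}\Gamma(\frac12-\ii\xi)$. Multiplying $\varphi$ by $s$ multiplies its transform by $\psi(\frac12-\ii\xi)$, where $\psi=\Gamma'/\Gamma$. Together these give
\begin{gather*}
J_m^+=\sum_{l=1}^{m-1}\frac1l\int_0^\infty x\,v^{*l}(-x)\,v^{*(m-l)}(x)\,dx-\frac1{2\pi}\int_{\mathbb R}\psi(\tfrac12-\ii\xi)\,\hat v(\xi)^m\,d\xi .
\end{gather*}
The reflection $s\mapsto-s$ shows that $J_m^-$ is the same expression with $v(x)$ replaced by $v(-x)$. Since $\frac1l+\frac1{m-l}=\frac m{l(m-l)}$, the sum in \eqref{Jm} equals
\begin{gather}\label{two}
\int_0^\infty x\,h(x)h(-x)\,dx-\frac1{2\pi}\int_{\mathbb R}\big(\psi(\tfrac12+\ii\xi)+\psi(\tfrac12-\ii\xi)\big)\hat h(\xi)\,d\xi .
\end{gather}

\medskip\noindent\emph{Barnes functions.}
Gauss's integral $\psi(z)=\int_0^\infty\big(\frac{e^{-x}}x-\frac{e^{-zx}}{1-e^{-x}}\big)dx$ turns the second term of \eqref{two}, with its sign, into
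\begin{gather*}
\int_0^\infty\Big(\frac{h(x)+h(-x)}{2\sinh(x/2)}-\frac{2h(0)e^{-x}}x\Big)dx .
\end{gather*}
Write $\cR[\Phi]=\int_0^\infty(\Phi(x)-\Phi(0)e^{-x})\frac{dx}x$. After we insert \eqref{h}, the expression \eqref{two} becomes
\begin{gather}\label{Rform}
\cR\Big[\frac{d(x)d(-x)-1}{4\sinh^2(x/2)}\Big].
\end{gather}
With $q=q^{(k+1)}$ and $q'=q^{(k)}$ we have
\begin{gather*}
\frac{d(x)d(-x)-1}4=\sum_{i<j}\sinh^2\frac{(q_i-q_j)x}2+\sum_{i<j}\sinh^2\frac{(q'_i-q'_j)x}2-\sum_{i,j}\sinh^2\frac{(q_i-q'_j)x}2 .
\end{gather*}
The standard integral representation of the Barnes function (see e.g.\ \cite[Section 1.3]{BMW}) gives
\begin{gather}\label{Barnes}
\cR\Big[\frac{\sinh^2(ax/2)}{\sinh^2(x/2)}\Big]=-\log\cG(a),\qquad|\re a|<1 .
\end{gather}
So \eqref{Rform} equals $\log\Upsilon_k$, and \eqref{step} is proved.

\section{Continuation to all regular Stokes data}

For $|z_0-\ii|<\frac12$, let $\tau_{ij}(z_0)$ be the determinant obtained from $\tau$ by adding to $N\cC$ the rank one operator with kernel $N(z)E_{ji}\,dw/(2\pi\ii(z_0-w))$. By \eqref{K} and \eqref{Y},
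\begin{gather}\label{tauij}
\tau_{ij}(z_0)=\tau\cdot\big(1+\delta_{ij}-(Y(z_0)^{-1})_{ij}\big).
\end{gather}
The following bounds are proved in the appendix.

\begin{lemma}\label{bound}
{\rm(a)} At the point $(t,ru)$, with $0<r\le1/e$, both $\tau$ and $\tau_{ij}(z_0)$ are $O(r^{\re\Delta_n})$. This holds uniformly in $z_0$ and locally uniformly on $\cT\times\cT\times\cD'$.

{\rm(b)} For real $t,u$ with $\varrho\le1/e$ we have $\tau=O(|\omega(t)\omega(u)|)$, locally uniformly in $S\in\cD$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a locally bounded family of holomorphic functions on a connected open set. If it converges on a nonempty open subset, it converges locally uniformly everywhere, by Vitali's theorem. If it is $O(r^{1/4})$ on such a subset, it is $O(r^\eta)$ on each compact set for some $\eta>0$, by the three circles theorem along a chain of balls. Lemmas~\ref{conn} and~\ref{bound} allow us to apply both facts.

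For (b), apply the second fact on $\cD$ to $\tau/(\omega(t)\omega(u))-\Upsilon$, using \eqref{step}.

For (a), apply both facts to \eqref{smallfact}. The identity $L(t,u)L(t',u')=L(t,u')L(t',u)$ persists by analytic continuation in $S$, and it gives the factorization. Now fix $(t,u)$. By Section 5 and Vitali's theorem, $r^{-\Delta_n}\tau_{ij}(z_0)$ converges on $\cD'$. By \eqref{tauij} and $\det Y=1$, the limit of $Y(z_0)$ is then holomorphic in $z_0$ and on the connected set $\{S\in\cD':L\ne0\}$. Hence $V=z(\partial_z\Psi\,\Psi^{-1}-T)|_{z=\ii}$ continues holomorphically to this set. The statements about its diagonal, eigenvalues and Stokes matrices, and equation \eqref{JMU}, are holomorphic identities in $S$. They hold for small $S$, and therefore throughout.

If two systems have these properties, the ratio $\Psi\Psi'^{-1}$ of their canonical solutions is single-valued and tends to $I$ at $\infty$. It is $o(|z|^{-1})$ at $0$ by \eqref{reg}, so it equals $I$. This proves uniqueness.

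For (c), write $L(t,u)=\omega(t)\omega(u)\,l_+(t)\,l_-(u)$. Apply (b) at $(t,ru)$ and let $r\to0$. This shows that $l_+(t)l_-(u)\to\Upsilon\ne0$ as all the ratios $\delta_k/\delta_{k+1}$ and $\eps_k/\eps_{k+1}$ tend to $0$. Comparing two points $t,t'$ at the same $u$ gives $l_+(t)/l_+(t')\to1$. Hence $l_+$ has a finite nonzero limit, and so does $l_-$. Normalize both limits to $1$, taking out the factor $\Upsilon$. The factor depending on $t$ is $\tau_I$, by (a). The factor depending on $u$ is identified by the second relation in \eqref{sym}, since the exponents of $\bar S$ are $-\bar q_j^{(k)}$.
\end{proof}

\section{Explicit constant in the $A_n$ case}

Let $W$ be a monic polynomial of degree $n+1$ with critical points $x_1,\dots,x_n$. Assume that the critical values $t_j=W(x_j)$ have distinct real parts, and order them so that $t\in\cT$. Vertical cuts from the $t_j$ separate the $n+1$ sheets of $W$, and each $t_j$ gives a transposition of two sheets. These transpositions are the edges of a tree on $n+1$ vertices.

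We use two known facts about the $A_n$ Frobenius manifold. First, it carries an isomonodromic family \eqref{ODE} in which $V$ has eigenvalues $\frac j{n+1}-\frac12$. Its Stokes matrices satisfy $S_-=S_+^T$, and $S_++S_+^T$ is the Gram matrix of the roots attached to the edges of the tree \cite{D2}. Second, its tau function \eqref{JMU} is a constant multiple of $\prod_jW''(x_j)^{1/24}$ \cite{KK}. (The tau function used in the theory of Frobenius manifolds is the power $-\frac12$ of ours.)

\begin{proposition}\label{An}
For every such $W$, with $S$ its pair of Stokes matrices,
\begin{gather*}
\lim_{r\downarrow0}r^{-\frac{n(n-1)}{12(n+1)}}\,\tau(rt,r\bar t)=\kappa_n\prod_{j=1}^n|W''(x_j)|^{1/12},\qquad
\kappa_n=\frac{e^{3n\zeta'(-1)}}{(n+1)^{(n-1)/6}\prod_{j=1}^n\cG\big(\frac j{n+1}\big)} .
\end{gather*}
\end{proposition}

\begin{proof}
By Corollary~\ref{CVcor} and the uniqueness in Theorem~\ref{main}(a), only the constant remains to be found. The first $k$ edges form a forest. By Coxeter's formula, $-(S_-^{(k)})^{-1}S_+^{(k)}$ represents a product of the corresponding $k$ reflections. This product is a permutation with one cycle for each tree of the forest. So a tree with $a$ vertices contributes to level $k$ the exponents $\frac ja-\frac12$, $0<j<a$. If edge $k+1$ joins trees with $a$ and $b$ vertices, and $c=a+b$, then
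\begin{gather*}
d(x)=\sinh\tfrac x2\,\big(\coth\tfrac x2+\coth\tfrac x{2c}-\coth\tfrac x{2a}-\coth\tfrac x{2b}\big).
\end{gather*}
This includes the first edge, for which $d=1$ and we put $\Upsilon_0=1$.

Extend $\cR$ to exponentially decaying functions with a pole at $0$ by
\begin{gather*}
\cR[\Phi]=\frac d{dz}\Big(\frac1{\Gamma(z)}\int_0^\infty x^{z-1}\Phi(x)\,dx\Big)\Big|_{z=0},
\end{gather*}
where the integral is continued analytically. Then $\cR[\Phi(x/\lambda)]=\cR[\Phi]+\Phi_0\log\lambda$, where $\Phi_0$ is the constant Laurent coefficient. The function $\Phi_{ab}=\coth\frac x{2a}\coth\frac x{2b}-1$ has constant coefficient $p_{ab}=\frac13(\frac ab+\frac ba)-1$. From $\Phi_{11}=4\sum me^{-mx}$ we get $\cR[\Phi_{aa}]=4\zeta'(-1)-\frac13\log a$. The addition formula for $\coth$ gives $\Phi_{ab}(abx)=\Phi_{ac}(acx)+\Phi_{bc}(bcx)$, so
\begin{gather*}
\cR[\Phi_{ab}-\Phi_{ac}-\Phi_{bc}]=\lambda_{ab}:=p_{bc}\log a+p_{ac}\log b-p_{ab}\log c .
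\end{gather*}
Put $I_a=\cR[\Phi_{1a}]$. Expanding the square in \eqref{Rform} now yields
\begin{gather}\label{Uab}
\log\Upsilon_k=3\zeta'(-1)-\tfrac1{12}\log(abc)+\tfrac12(I_c-I_a-I_b)+\tfrac12\lambda_{ab}.
\end{gather}

Deform $W$, keeping $t\in\cT$, so that $t$ is real and all $\delta_k/\delta_{k+1}\to0$. We claim that
\begin{gather}\label{beta}
\prod_j|W''(x_j)|\sim\omega(t)^{24}\prod_{\rm edges}\beta_{ab},\qquad
\beta_{ab}=\frac{c^3}{ab}\,y^{\frac{2b(a-1)}a+\frac{2a(b-1)}b-2},\qquad y^c=\frac{c^c}{a^ab^b}.
\end{gather}
We argue by induction on the degree. By homogeneity take $t_1=0$ and $t_n=1$. Monic centred polynomials with bounded critical values form a bounded set. Any limit of $W$ has $n-1$ critical points over $0$, counted with multiplicity. It is therefore $(x-y_1)^a(x-y_2)^b$, where $a,b$ are the sizes of the trees joined by the last edge. Its remaining critical value is $1$, which gives $|y_1-y_2|=y$ and $|W''(x_n)|\to c^3/(aby^2)$.

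Near $y_1$, versality of the unfolding of $x^a$ provides a coordinate, depending holomorphically on $W$, in which $W$ is a monic polynomial $W_a$ of degree $a$. The modulus of its derivative at $y_1$ tends to $y^{b/a}$. So the $a-1$ nearby critical points contribute $y^{2b(a-1)/a}(1+o(1))$ times the product for $W_a$, and similarly near $y_2$. The critical values of $W_a$ are the $t_j$ of its subtree, and their gaps are asymptotic to the corresponding $\delta_{j-1}$. The induction hypothesis now gives \eqref{beta}.

Collecting logarithms in \eqref{beta}, we find
\begin{gather*}
\log\beta_{ab}=6\lambda_{ab}+(2c-5)\log c-(2a-3)\log a-(2b-3)\log b .
\end{gather*}
With $H_a=\frac12I_a-\frac{a-2}6\log a$, formula \eqref{Uab} therefore gives
\begin{gather*}
\log\Upsilon_k-\tfrac1{12}\log\beta_{ab}=3\zeta'(-1)+H_c-H_a-H_b .
\end{gather*}
The sum over the $n$ edges telescopes to $\log\kappa_n=3n\zeta'(-1)+H_{n+1}-(n+1)H_1$. Finally, summing a geometric series gives $\sum_{j=1}^{c-1}\sinh^2\frac{jx}{2c}\big/\sinh^2\frac x2=\frac12(\Phi_{1c}-c\,\Phi_{11})$. Take $c=n+1$ and apply \eqref{Barnes}.
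\end{proof}

\noindent{\bf Remark.} The Toda case corresponds to $W=x^{n+1}-(n+1)x$, up to a rotation. There the right-hand side in Proposition~\ref{An} is $\kappa_n(n(n+1))^{n/12}$. As a check, this number equals the product of the $n$ constants $b_k$ of \cite{TW} for the zeros $\alpha_j=\frac{nj}{n+1}+\frac12$, $1\le j\le n$. The comparison uses $\prod_{j=1}^{c-1}\cG(j/c)^{c-j}=c^{1/12}e^{(c^2-1)\zeta'(-1)}$, which follows from \eqref{Barnes}.

\appendix
\section{Appendix}

We prove Lemma~\ref{bound} by comparing $N\cC$ with a direct sum of periodic convolutions.

Cut the $s$-axis into intervals and give each a level. In case (a) cut at $\log r$ and $0$, with levels $1,n,1$. In case (b) cut at
\begin{gather*}
\log\eps_1<\dots<\log\eps_{n-1}<-\log\delta_{n-1}<\dots<-\log\delta_1,
\end{gather*}
with levels $1,2,\dots,n,\dots,2,1$. All intervals have length at least $1$. If $k(J)$ is the level of the interval $J$, the required bound in both cases is
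\begin{gather}\label{goal}
|\tau|\le C\exp\Big(-\sum_{J\ \rm bounded}|J|\re\Delta_{k(J)}\Big).
\end{gather}
Let $\operatorname{dist}(s)$ be the distance to the nearest cut. By \eqref{entry}, on an interval of level $k$,
\begin{gather}\label{near}
N(s)=N^{0,k}+O(e^{-\operatorname{dist}(s)}),\qquad N^{0,1}=0 .
\end{gather}

For each level that occurs, \eqref{reg} lets us choose a real $\sigma_k$ with $|\re q_j^{(k)}+\sigma_k|<\frac12$ for all $j$. We take $\sigma_1=0$. The same choice works for all nearby $S$. Averaging over $j$ shows that $\kappa=\frac12-\max|\sigma_k|$ is positive. Let $w(s)$ be continuous, with $w(0)=0$ and slope $\sigma_k$ on intervals of level $k$. (Weights of constant slope were used in \cite{TW}.) Since $w$ is bounded, $\tau=\det(1-X)$ with $X=e^wN\cC e^{-w}$. The kernel of $X$ is $O(e^{-\kappa|s-s'|})$.

On a bounded interval $J$ of level $k$, let $R_J$ be the operator with kernel
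\begin{gather*}
R_J(s,s')=\sum_{m\in\mathbb Z}Q_k(s-s'+m|J|),\qquad Q_k(s)=\big(e^{\sigma_ks}N_a^{0,k}c_{ab}(s)\big)_{a,b}.
\end{gather*}
Let $R$ be the direct sum of the $R_J$, extended by zero. On the Fourier mode of frequency $\xi_m=2\pi m/|J|$, the operator $R_J$ acts as the matrix $\hat Q_k(\xi_m)$, which decays exponentially in $\xi_m$. We have $\det(1-\hat Q_k(\xi))=D_k(\xi+\ii\sigma_k)$, and by Lemma~\ref{symbol} this is bounded away from zero on $\mathbb R$. Hence $(1-R)^{-1}=1+R'$, where the operator norm and the kernel of $R'$ are both uniformly bounded. The function $\log|D_k(\xi+\ii\sigma_k)|$ is integrable and of bounded variation. Comparing its Riemann sums with \eqref{mean} gives
\begin{gather}\label{detR}
\log|\det(1-R_J)|=\sum_m\log|D_k(\xi_m+\ii\sigma_k)|=-|J|\re\Delta_k+O(1).
\end{gather}

Put $Z=X-R$. If $s$ and $s'$ lie in different intervals, there is a cut between them and $Z(s,s')=O(e^{-\kappa|s-s'|})$. If they lie in the same interval $J$, then \eqref{near} gives
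\begin{gather*}
Z(s,s')=O\big(e^{-\operatorname{dist}(s)-\kappa|s-s'|}\big)+O\big(e^{-\kappa(|J|-|s-s'|)}\big),
\end{gather*}
where the second term is absent for unbounded $J$. So $\iint|Z|$ and the Hilbert--Schmidt norm $\|Z\|_2$ are bounded independently of the lengths of the intervals. Also $\Tr Z=0$, because $c_{aa}=0$. Therefore $Z'=(1+R')Z$ has bounded Hilbert--Schmidt norm, and $|\Tr Z'|\le C\sup|R'|\iint|Z|$ is bounded. Carleman's inequality gives
\begin{gather*}
|\tau|=|\det(1-R)|\,|\det(1-Z')|\le|\det(1-R)|\exp\big(|\Tr Z'|+\tfrac12\|Z'\|_2^2\big).
\end{gather*}
With \eqref{detR}, this proves \eqref{goal}.

For $\tau_{ij}(z_0)$ in case (a), the added rank one kernel is $O(e^{-(|s|+|s'|)/2})$ in the variables $s,s'$. It changes $Z$ by $O(e^{-\kappa(|s|+|s'|)})$, and hence changes $\Tr Z$, $\iint|Z|$ and $\|Z\|_2$ by $O(1)$. The same bound follows. \qed

\end{document}
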